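# Sharp dimension thresholds for Wilks' theorem and the Bartlett correction in empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the number $m$ of constraints in an empirical likelihood may grow with the sample size $n$. Under an $r$-th moment bound, $2<r\le\infty$, the chi-square calibration is valid for all distributions if and only if $m=o(n^{\min(1-2/r,\,2/3)})$. With the Bartlett correction, $2/3$ becomes $4/5$. No structure is imposed on the coordinates, and the constraints may be estimated.

## 1. Known results and new results

For $y_1,\dots,y_n\in\mathbb R^m$, the empirical likelihood statistic is
$$\ell(y)=\inf\Big\{-2\sum_i\log p_i:\ p_i>0,\ \sum_i p_i=n,\ \sum_i p_iy_i=0\Big\},\qquad \inf\emptyset=\infty .$$
It is invariant under invertible linear maps of $\mathbb R^m$. Throughout, $m=m_n\to\infty$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|$ for the operator norm. Wilks' theorem in growing dimension is the statement
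$$(\ell-m)/\sqrt{2m}\Rightarrow N(0,1).\tag{W}$$

For $2<r\le\infty$, let $\mathcal C_r$ be the class of arrays whose $n$-th row consists of $n$ independent copies of a vector $X\in\mathbb R^m$ with
$$EX=0,\qquad EXX^\top=I,\qquad (E|X|^r)^{1/r}=O(\sqrt m).$$
For $r=\infty$ the last condition means $|X|\le C\sqrt m$.

### Previous results

- Hjort, McKeague and Van Keilegom [7] obtained (W) for $m=o(n^{(r-2)/(3r)})$ when the coordinates have bounded $r$-th moments, and for $m=o(n^{1/3})$ when they are bounded.
- Peng and Schick [10] proved these rates on $\mathcal C_r$. They improved the exponent to $(r-2)/(2r)$ for $r\le4$ and allowed estimated constraints.
- Chen, Peng and Qin [2] obtained rates up to $o(n^{1/2})$ under a linear factor model, and argued that $n^{1/2}$ is likely the best possible rate; see also [6, §2]. They reached $o(n^{2/3})$ for a least-squares version of the statistic.

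I know of no result beyond $n^{1/2}$ for the ordinary empirical likelihood with general constraints. The exponents $2/3$ and $4/5$ are known in parametric problems. Portnoy [11] obtained $2/3$ for exponential families, and He, Meng, Zeng and Xu [6] obtained both for the test of a Gaussian mean.

### New results

For each $n$, let $Y_1,\dots,Y_n\in\mathbb R^m$ be independent, not necessarily identically distributed, with
$$EY_i=0,\qquad \sum_iEY_iY_i^\top=I,\qquad \Gamma_n:=\sum_iE\min(|Y_i|^2,|Y_i|^{10})\to0.\tag{1}$$
In the i.i.d. case, $Y_i=X_i/\sqrt n$. Put $s=\sum_iY_i$, $\tilde Y_i=Y_i1\{|Y_i|\le1\}$, and
$$\alpha=\sum_iE|\tilde Y_i|^4,\qquad \kappa=\Big|\sum_iE\tilde Y_i^{\otimes3}\Big|^2,\qquad b=\frac\alpha2-\frac\kappa3 .$$
Apart from the truncation, $1+b/m$ is the Bartlett factor for a mean [4].

**Theorem 1.** Under (1), $\ell(Y)=|s|^2+b+o_p(\sqrt m)$ and
$$(\ell-m-b)/\sqrt{2m}\Rightarrow N(0,1).\tag{B}$$
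Moreover $\alpha/6\le b\le\alpha/2$, so (W) holds if and only if $\alpha=o(\sqrt m)$.

Since $b=o(m)$, (B) is equivalent to (W) for the corrected statistic $\ell/(1+b/m)$. By Cauchy–Schwarz,
$$\frac{(m-\Gamma_n)^2}{n}\le\alpha\le\Big(m\sum_iE|\tilde Y_i|^6\Big)^{1/2}$$
for large $n$. The lower bound shows that $m=o(n^{2/3})$ is necessary for (W) for *every* array satisfying (1). The upper bound shows that (W) holds whenever
$$\sum_iE\min(|Y_i|^2,|Y_i|^6)\to0.\tag{2}$$
The hypothesis of [10, Theorem 7.1] makes the sum in (2) $o(m^{-2})$, so that theorem is a special case.

**Theorem 2.** Fix $2<r\le\infty$ and a sequence $m\to\infty$.

1. (W) holds for every array in $\mathcal C_r$ if and only if $m=o(n^{\min(1-2/r,\,2/3)})$.
2. (B) holds for every array in $\mathcal C_r$ if and only if $m=o(n^{\min(1-2/r,\,4/5)})$.

In particular, the barrier at $n^{1/2}$ suggested in [2] does not exist. The table gives the exponent $a$ in the condition $m=o(n^a)$.

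| $r$ | 3 | 4 | 6 | 10 | $\infty$ |
|---|---|---|---|---|---|
| (W), Peng–Schick | 1/6 | 1/4 | 1/4 | 4/15 | 1/3 |
| (W), sharp | 1/3 | 1/2 | 2/3 | 2/3 | 2/3 |
| (B), sharp | 1/3 | 1/2 | 2/3 | 4/5 | 4/5 |

**Theorem 3 (estimated constraints).** Assume (1). Let $\hat Y_i=Y_i+\Delta_i$, where the $\Delta_i$ may depend on the data in any way. Put $D=\sum_i\Delta_i$ and suppose
$$\Big\|\sum_i\Delta_i\Delta_i^\top\Big\|=o_p(1/m),\qquad |D|=O_p(1).\tag{3}$$
Then $\ell(\hat Y)=|s+D|^2+b+o_p(\sqrt m)$.

Suppose also that $D=J_n\xi_n+o_p(1)$, where $\xi_n=O_p(1)$ has fixed dimension and $J_n$ is a deterministic matrix of bounded norm. Then $\ell(\hat Y)$ satisfies (B), and it satisfies (W) if and only if $\alpha=o(\sqrt m)$.

Conditions (1.3)–(1.5) of [10] imply these assumptions on the $\Delta_i$; there the trace, rather than the operator norm, must be $o_p(1/m)$. Thus in that result $m^3=o(n)$ improves to $m^3=o(n^2)$, and $m^4=o(n)$ improves to $m^2=o(n)$.

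**Method.** We construct an approximate Lagrange multiplier and approximate weights, both polynomial in the data. Duality traps $\ell$ between their objective values. One moment inequality for graphs controls all the errors.

## 2. Reduction to bounded vectors

If $\sum_iEV_iV_i^\top\preceq I$, then Bessel's inequality, applied to each coordinate of $W_i$, gives
$$\Big|\sum_iE\,W_i\otimes V_i\Big|^2\le\sum_iE|W_i|^2.\tag{4}$$
Hence $0\le\kappa\le\alpha$, which proves $\alpha/6\le b\le\alpha/2$.

Let $a_i=E\tilde Y_i$, so that $\sum|a_i|\le\Gamma_n$. Using independent coins, set $Y_i^*=-a_i/|a_i|$ with probability $|a_i|/(1+|a_i|)$, and $Y_i^*=\tilde Y_i$ otherwise. Then $EY_i^*=0$ and $|Y_i^*|\le1$. With probability at least $1-2\Gamma_n$, we have $Y_i^*=Y_i$ for all $i$.

The matrix $\Sigma^*=\sum EY_i^*Y_i^{*\top}$ satisfies $|\Sigma^*-I|\le3\Gamma_n$. Put $B=(\Sigma^*)^{-1/2}$ and $Y_i'=BY_i^*$. For large $n$, the $Y_i'$ are centred, their covariances sum to $I$, and
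$$|Y_i'|\le2,\qquad \sum E|Y_i'|^{10}\to0,\qquad \sum E|Y_i'-\tilde Y_i|^2\to0.$$

Cauchy–Schwarz gives $\sum E|Y_i'|^4=\alpha+o(\sqrt m)$. Telescoping and (4) give $|\sum E(Y_i'^{\otimes3}-\tilde Y_i^{\otimes3})|\to0$. Since $\kappa\le\alpha\le m$, it follows that $|\sum EY_i'^{\otimes3}|^2=\kappa+o(\sqrt m)$.

Replacing $\Delta_i$ by $B\Delta_i$ preserves (3). The vector $\hat s=\sum Y_i^*+D$ satisfies $|\hat s|=O_p(\sqrt m)$ and $|(B^2-I)\hat s|=o_p(1)$. So $|B\hat s|^2=|\hat s|^2+o_p(\sqrt m)$.

By linear invariance of $\ell$, it suffices to prove Theorems 1 and 3 for the $Y_i'$, with untruncated moments in $\alpha$ and $\kappa$. In Sections 3–5 we therefore assume
$$|Y_i|\le2,\qquad \mu_5\to0,\qquad\text{where }\mu_j=\sum_iE|Y_i|^{2j}.$$
We use the notation
$$\Sigma_i=EY_iY_i^\top,\quad A_i=Y_iY_i^\top-\Sigma_i,\quad K_{ij}=Y_i^\top Y_j,\quad T=\sum_iEY_i^{\otimes3},\quad \sigma=\sum_i\operatorname{tr}\Sigma_i^2 .$$
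Now $\mu_1=m$, $\alpha=\mu_2\ge\sigma$, $\kappa=|T|^2$ and $\mu_{j+1}\le4\mu_j$. Hölder's inequality gives
$$\mu_2\le m^{3/4}\mu_5^{1/4}=o(m),\qquad \mu_3\le(m\mu_5)^{1/2}=o(\sqrt m).\tag{5}$$

## 3. A moment inequality for graphs

Let $Y_i^0=Y_i,Y_i^1,Y_i^2,\dots$ be independent copies of $Y_i$, independent also over $i$.

A *marked graph* $G$ is a finite connected multigraph with at least one edge, loops allowed, in which each half-edge carries a mark $a\in\{0,1,\dots\}$. Put
$$\beta(G)=\#\text{edges}-\#\text{vertices}+1 .$$
A *bridge* is an edge whose removal disconnects $G$.

Given a labelling $\mathbf i$ of the vertices by $\{1,\dots,n\}$, an edge with ends $v,v'$ and marks $a,a'$ has weight $\langle Y^a_{\mathbf i(v)},Y^{a'}_{\mathbf i(v')}\rangle$. Let $M_{\mathbf i}$ be the product of all edge weights, and define
$$\operatorname{val}(G)=\sum_{\mathbf i\text{ injective}}EM_{\mathbf i}.$$
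Constants $C$ may depend on the graphs involved, but never on $n$.

**Lemma 1.**

(a) If $G$ has no bridge, then $|\operatorname{val}(G)|\le C\mu_{\beta(G)}$.

(b) If $\beta(G)\ge2$ and there are vertices $o,o'$ such that every bridge separates $o$ from $o'$, then $|\operatorname{val}(G)|\le C\mu_2$.

The idea of writing a graph sum as a product of operators is due to Mingo and Speicher [9]. We combine it with interpolation.

*Proof.* Rename the marks so that no mark occurs at two vertices. This does not change $\operatorname{val}(G)$. Let $\operatorname{val}^*(G)$ be the resulting sum over all labellings.

By inclusion–exclusion, $\operatorname{val}(G)$ is a fixed linear combination of numbers $\operatorname{val}^*(G')$, where $G'$ arises from $G$ by merging vertices. Merging preserves both hypotheses and does not decrease $\beta$. So it suffices to bound $\operatorname{val}^*$.

**(a)** Suppose $N$ marks are used. On $(\mathbb R^m)^N$, with points $\omega=(\omega^a)_a$, define
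$$\mathbf P=\sum_i\operatorname{Law}\big((Y_i^a)_a\big),\qquad H=\sum_a|\omega^a|^2,\qquad d\nu=H\,d\mathbf P,\qquad \theta^a=\omega^a/\sqrt H .$$
Then $|\theta^a|\le1$, $\int\theta^a\theta^{a\top}d\nu=I$, and $\int H^{j-1}d\nu\le N^j\mu_j$. For bounded complex functions $f_v$, put
$$\Lambda(f)=\int\prod_{\text{edges}}\langle\theta^a(\omega_v),\theta^{a'}(\omega_{v'})\rangle\prod_vf_v(\omega_v)\,\nu(d\omega_v).$$
The choice $f_v=H^{\deg(v)/2-1}$ gives $\operatorname{val}^*(G)$.

*Claim.* Fix any vertex $o$ and the point $\omega_o$, and omit $f_o$. The integral over the other vertices has modulus at most $\prod_{v\ne o}\|f_v\|_\infty$.

Loop factors have modulus at most one and can be absorbed into the $f_v$, or dropped at $o$. Integrating out the blocks of $G$ one at a time, starting farthest from $o$, reduces the claim to a bridgeless graph with no cut vertex.

In such a graph choose an edge $ot$. The vertices can be ordered with $o$ first and $t$ last so that every other vertex has an earlier and a later neighbour. This is an $st$-numbering [8]. Orient the chosen edge from $t$ to $o$, and all other edges forwards. Every vertex then has an incoming and an outgoing edge.

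For $v\neq o$, let $\theta_{\rm in}$ and $\theta_{\rm out}$ be the tensor products of the vectors $\theta^a$ over its incoming and outgoing half-edges. For any one incoming mark $a$,
$$\int\theta_{\rm in}\theta_{\rm in}^\top\,d\nu\preceq\int\theta^a\theta^{a\top}\otimes I\,d\nu=I,$$
and likewise for $\theta_{\rm out}$. By Cauchy–Schwarz, the operator $R_v=\int f_v\,\theta_{\rm out}\theta_{\rm in}^\top\,d\nu$ has norm at most $\|f_v\|_\infty$.

To compute the integral in the claim, start with the outgoing tensor at $o$. Apply the operators $R_v\otimes I$ in order, and pair the result with the incoming vector at $o$. Both vectors at $o$ have length at most one, so the claim follows.

Thus $|\Lambda(f)|\le\|f_o\|_{L^1(\nu)}\prod_{v\ne o}\|f_v\|_\infty$ for every vertex $o$. Multilinear Riesz–Thorin interpolation [1, Theorem 4.4.1] gives
$$|\Lambda(f)|\le\prod_v\|f_v\|_{L^{p_v}(\nu)}\qquad\text{whenever }\sum_v1/p_v=1 .$$
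If $\beta\ge2$, take $1/p_v=(\deg(v)/2-1)/(\beta-1)$. This gives
$$|\operatorname{val}^*(G)|\le\int H^{\beta-1}d\nu\le C\mu_\beta .$$
If $\beta=1$, all $f_v$ equal $1$ and the bound is $\int d\nu=Nm$.

**(b)** By (a) we may assume there is a bridge. The bridges cut $G$ into a chain of bridgeless pieces $G_0,\dots,G_p$. Accordingly
$$\operatorname{val}^*(G)=\xi^\top B_1\cdots B_{p-1}\xi',$$
with vectors for the end pieces and matrices for the middle pieces. A piece with no edges gives the zero vector, or the matrix $I$ or $0$. Every other piece has $\beta\ge1$.

For a middle piece with $\beta\ge1$, $\operatorname{tr}(B_jB_j^\top)^2$ is the $\operatorname{val}^*$ of a ring of four copies of $G_j$. This ring is bridgeless with $\beta\ge5$. So $\|B_j\|^4\le C\mu_5\le C$.

For an end piece with $\beta\geq1$, write $\xi=\int F(\omega)\omega^a\,d\mathbf P$, where $\omega$ is the variable at the end of the bridge. By (4), $|\xi|^2\le\int F^2d\mathbf P$. The right side is the $\operatorname{val}^*$ of two copies of the piece glued at that vertex. This graph is bridgeless with $\beta\ge2$. So $|\xi|^2\le C\mu_2$, and likewise for $\xi'$. ∎

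## 4. Polynomials of a given order

A *diagram* is a marked graph with a root $o$ and a set of non-root vertices called *active*, subject to two conditions.

- **(D1)** The mark $0$ occurs only at the root and at active vertices.
- **(D2)** After the removal of any one edge, every component contains the root or an active vertex.

Its *order* is the number of active vertices plus $2\beta$.

Let $E'$ integrate out all copies with nonzero mark, and let $E_i$ integrate out $Y_i$. A diagram defines a random element $P$ of $\mathbb R^n$ by
$$P_k=\sum_{\mathbf i\text{ injective},\ \mathbf i(o)=k}\ \Big[\prod_{v\text{ active}}(1-E_{\mathbf i(v)})\Big]E'M_{\mathbf i}.$$

Suppose the root has a single half-edge, marked $0$. Then each summand is $Y_k^\top f_{\mathbf i}$, where the vector $f_{\mathbf i}$ involves only the non-root labels. The associated *vector diagram* is $U=\sum f_{\mathbf i}\in\mathbb R^m$, summed over injective labellings of the non-root vertices. Let $U^{(k)}$ be the part of this sum that avoids the label $k$, and set
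$$(LU)_k=Y_k^\top U^{(k)}=P_k .$$
Extend $L$ linearly, diagram by diagram.

Let $\mathcal V_d$ consist of the linear combinations of vector diagrams of order at least $d$. Let $\mathcal S_d$ consist of the linear combinations of coordinatewise products of diagrams of total order at least $d$. All combinations are finite and independent of $n$. Thus $L\mathcal V_d\subset\mathcal S_d$ and $\mathcal S_d\mathcal S_{d'}\subset\mathcal S_{d+d'}$.

For example:

- The root joined to an active leaf gives $s\in\mathcal V_1$.
- A path from the root through two active vertices gives $\sum_{i\ne j}A_iY_j\in\mathcal V_2$.
- A loop at the root gives $(|Y_k|^2)_k\in\mathcal S_2$.

Write $\langle P\rangle=\sum_kEP_k$.

**Lemma 2.**

(i) If $P\in\mathcal S_d$, then $|\langle P\rangle|\le C\mu_{\lceil d/2\rceil}$.

(ii) If $U\in\mathcal V_d$, then $E|U|^2\le C\mu_d$.

(iii) If $P\in\mathcal S_3$, then $\operatorname{Var}\sum_kP_k\le C\mu_2$.

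*Proof.* It suffices to treat one product, or one vector diagram, of order exactly $d$. Write $d=a+2\beta_0$, where $a$ counts all active vertices and $\beta_0$ is the sum of $\beta$ over the factors.

(i) Expand the product and group the labellings by their pattern of coincidences. If an active label occurs at no other vertex, the expectation is zero. For every other pattern, expand the centrings and represent each inner expectation by fresh marks. The result is a signed sum of values of the graph $G$ obtained by gluing the roots and merging vertices with equal labels.

This graph is bridgeless. Indeed, remove an edge from one factor. By (D2), each vertex of that factor is still joined to the root or to an active vertex. Such an active vertex also lies in another factor, which joins it to the root.

Gluing the roots gives $\beta=\beta_0$. Each further identification adds one, and there are at least $\lceil a/2\rceil$ of them. So $\beta(G)\ge\lceil d/2\rceil$, and Lemma 1(a) applies.

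(ii) Argue as in (i) with two copies of the diagram. The only change is that the glued root, of degree two, and its two edges are replaced by a single edge. This preserves $\beta$ and creates no bridge.

(iii) Expand the variance as a sum of covariances over pairs of labellings, with roots $o$ and $o'$. A covariance vanishes unless the two label sets meet and every active label occurs at least twice.

For each remaining pattern, both terms of the covariance give signed sums of values of the merged connected graph $G$. For the product of expectations, use disjoint marks in the two parts. By the argument in (i), removing an edge leaves every vertex joined to $o$ or $o'$. So every bridge separates $o$ from $o'$.

The $2a$ active vertices require at least $a$ identifications. Hence $\beta(G)\ge2\beta_0-1+a=d-1\ge2$, and Lemma 1(b) applies. ∎

**Lemma 3.** If $U\in\mathcal V_d$, then
$$\sum_k(LU)_kY_k-U\in\mathcal V_{d+1},\qquad (Y_k^\top U)_k-LU\in\mathcal S_{d+1}.$$

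*Proof.* For a single vector diagram, with $v$ ranging over its non-root vertices,
$$\sum_kY_kY_k^\top U^{(k)}-U=\sum_kA_kU^{(k)}-\sum_v\sum_{\mathbf i}\Sigma_{\mathbf i(v)}f_{\mathbf i}.$$
The first sum subdivides the root edge by a new active vertex, which raises the order by one. Each term in the sum over $v$ subdivides the root edge by a vertex with a fresh mark and merges that vertex with $v$. This raises the order by two. Both operations preserve (D1) and (D2).

Next,
$$Y_k^\top(U-U^{(k)})=\sum_v\sum_{\mathbf i:\,\mathbf i(v)=k}Y_k^\top f_{\mathbf i}.$$
The $v$-th term merges $v$ with the root. If $v$ is active, first expand its centring into two terms, using a fresh mark for the expectation. Conditions (D1) and (D2) persist, $\beta$ increases by one, and at most one active vertex is lost. So the order increases. ∎

## 5. Proof of Theorems 1 and 3

Products and powers of elements of $\mathbb R^n$ are taken coordinatewise.

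### Step 1. Approximate weights and multiplier

Define
$$z=Ls\in\mathcal S_1,\qquad h_k=|Y_k|^2,\qquad g_k=\sum_{i\ne j;\ i,j\ne k}K_{ki}K_{kj},$$
so that $h,g\in\mathcal S_2$. We have
$$z_k^2-g_k-h_k=\sum_{i\ne k}Y_k^\top A_iY_k-Y_k^\top\Sigma_kY_k .$$
The two terms on the right are diagrams of orders $3$ and $4$. Hence
$$z^2\equiv g+h\pmod{\mathcal S_3}.\tag{6}$$

Put
$$u=\sum_{i\ne j}A_iY_j,\qquad \tau=\sum_{i\ne j}T(Y_i,Y_j,\cdot),\qquad w=\tau-u,\qquad e=Lw.$$
The main part of $\tau$ is the diagram in which an inactive vertex joins the root to two active leaves. It has order $2$. The terms in which the summation index of $T$ equals $i$ or $j$ have order $4$. So $w\in\mathcal V_2$.

Modulo $\mathcal V_3$ we have
$$\sum_kz_kY_k\equiv s+u,\qquad \sum_kg_kY_k\equiv\tau,\qquad \sum_ke_kY_k\equiv w .$$
The first relation omits only $-\sum_j\Sigma_jY_j$, which has order $3$. The second follows by writing $1=E_k+(1-E_k)$. The third is Lemma 3. Therefore
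$$R_3:=\sum_k(1-z_k-e_k+g_k)Y_k\in\mathcal V_3 .$$

Define $R_{j+1}=R_j-\sum_k(LR_j)_kY_k$ for $j=3,4$. By Lemma 3, $R_{j+1}\in\mathcal V_{j+1}$. Set
$$q=z+e-g+LR_3+LR_4,\qquad \lambda=s+w,\qquad t_k=\lambda^\top Y_k .$$
By Lemma 2(ii), the weights $1-q_k$ nearly satisfy the constraint:
$$\rho:=\sum_k(1-q_k)Y_k=R_5,\qquad E|\rho|^2\le C\mu_5\to0.\tag{7}$$

Lemma 3 and the identity $Y_k^\top s=z_k+h_k$ give $t\equiv z+h+e\pmod{\mathcal S_3}$. By (6),
$$\delta:=(1-q)(1+t)-1\equiv h+g-z^2\equiv0\pmod{\mathcal S_3}.$$
Lemma 2(i) now gives
$$\langle\delta^2\rangle+\langle q^6\rangle\le C\mu_3,\qquad \langle q^2+t^2\rangle\le Cm,\qquad \langle q^{10}+t^{10}\rangle\le C\mu_5.\tag{8}$$
In particular, $\max_k(|q_k|+|t_k|+|Y_k|)=o_p(1)$. Also $|w|=o_p(\sqrt m)$ and $|\lambda|=O_p(\sqrt m)$.

### Step 2. Duality

Let $\psi(p)=2(p-1-\log p)$, and put
$$\Phi(q)=\sum_k\psi(1-q_k),\qquad F(t)=2\sum_k\log(1+t_k).$$
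For any $q,t\in(-1,1)^n$, direct calculation gives
$$\Phi(q)-F(t)=\sum_k\psi\big((1-q_k)(1+t_k)\big)-2\sum_k(1-q_k)t_k.\tag{9}$$
For our $q$ and $t$, the first sum is $O_p(\mu_3)$ and the last sum equals $\lambda^\top\rho$. Hence
$$\Phi(q)-F(t)=o_p(\sqrt m).\tag{10}$$

We next make the weights exactly feasible for $\hat Y$. Let $S=\sum Y_kY_k^\top=I+\sum A_k$. In the expansion of $E\operatorname{tr}(S-I)^8$, a term vanishes unless each label occurs at least twice. The remaining patterns are quotients of an $8$-cycle with at most four vertices. They are bridgeless with $\beta\ge5$, so
$$E\operatorname{tr}(S-I)^8\le C\mu_5\to0 .$$
By (3), the matrix $\hat S=\sum\hat Y_k\hat Y_k^\top$ therefore satisfies $\|\hat S-I\|=o_p(1)$. Also $\max_k|\hat Y_k|=o_p(1)$.

By (3), (7) and (8),
$$\hat\rho:=\sum_k(1-q_k)\hat Y_k=\rho+D-\sum_kq_k\Delta_k=O_p(1).$$
Put $\hat q_k=q_k+\hat Y_k^\top\hat S^{-1}\hat\rho$ and $\hat t_k=\lambda^\top\hat Y_k$. Then
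$$\sum_k(1-\hat q_k)\hat Y_k=0,\qquad |\hat q-q|=O_p(1),\qquad |\hat t-t|=o_p(1),$$
and $\max_k(|\hat q_k|+|\hat t_k|)=o_p(1)$.

With probability tending to one,
$$F(\hat t)\le\ell(\hat Y)\le\Phi(\hat q).$$
For the lower bound, every feasible $p$ satisfies
$$\sum_k\log\big(p_k(1+\hat t_k)\big)\le\sum_k\big(p_k(1+\hat t_k)-1\big)=0 .$$
For the upper bound, take $p=(1-\hat q)/c$ with $c=1-n^{-1}\sum\hat q_k$, and use $\log c\le c-1$.

By (9), the gap $\Phi(\hat q)-F(\hat t)$ is $O_p(\mu_3+1)=o_p(\sqrt m)$. Since the derivative of $\log(1+y)-y$ is $O(|y|)$ near zero,
$$F(\hat t)-F(t)=2\lambda^\top D+O\big(|\hat t-t|(|t|+|\hat t|)\big)=2s^\top D+o_p(\sqrt m).$$
Together with (10), this gives
$$\ell(\hat Y)=\Phi(q)+2s^\top D+o_p(\sqrt m).\tag{11}$$

### Step 3. Concentration

Put $x=z+h$, so that $x_k=Y_k^\top s$. By (7),
$$\sum_kq_kx_k=|s|^2-s^\top\rho,\qquad E|s^\top\rho|=o(\sqrt m).\tag{12}$$
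Expand $\psi(1-q_k)$ through degree five. By (8) and (12),
$$\Phi(q)=|s|^2+\sum_kP_k+o_p(\sqrt m),\qquad P=q(q-x)+\tfrac23q^3+\tfrac12q^4+\tfrac25q^5.$$
Since $q-x\in\mathcal S_2$, we have $P\in\mathcal S_3$. Lemma 2(iii) and (5) give
$$\Phi(q)=|s|^2+\langle P\rangle+o_p(\sqrt m).\tag{13}$$

### Step 4. The mean

Write $\approx$ for equality up to $o(\sqrt m)$. By Lemma 2(i) and (5), elements of $\mathcal S_5$ may be discarded inside $\langle\cdot\rangle$.

We first compute the second moments of $e$ and $g$. Consider the kernels
$$\mathsf t=T(Y_k,Y_i,Y_j),\quad \mathsf a_1=Y_k^\top A_iY_j,\quad \mathsf a_2=Y_k^\top A_jY_i,\quad \mathsf g=K_{ki}K_{kj}.$$
For two kernels, let $[\mathsf f,\mathsf f']=\sum_{k,i,j}E\,\mathsf f\mathsf f'$, where the arguments indexed by $k,i,j$ come from three independent copies of the sample. Using $\sum\Sigma_i=I$ and $\sum E\,A_i\otimes Y_i=T$, we obtain
$$[\mathsf t,\mathsf t]=\kappa,\qquad [\mathsf a_1,\mathsf a_1]=[\mathsf a_2,\mathsf a_2]=\alpha-\sigma,\qquad [\mathsf g,\mathsf g]=\alpha .$$
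The bracket of any two different kernels in the list equals $\kappa$.

Each bracket is a signed sum of numbers $\operatorname{val}^*(G)$ with $G$ bridgeless and $\beta(G)=2$. Forcing two labels to be equal raises $\beta$. So restricting to distinct $k,i,j$ changes each bracket by $O(\mu_3)$.

Modulo $\mathcal S_4$, $e_k$ is the sum of $\mathsf e=\mathsf t-(\mathsf a_1+\mathsf a_2)/2$ over distinct $i,j\ne k$. The kernels $\mathsf e$ and $\mathsf g$ are symmetric in $i,j$ and centred in each of $Y_i,Y_j$. Therefore
$$\langle e^2\rangle\approx2[\mathsf e,\mathsf e]=\alpha-\sigma-\kappa,\qquad \langle eg\rangle\approx2[\mathsf e,\mathsf g]=0,\qquad \langle g^2\rangle\approx2\alpha .$$
Directly from the definitions,
$$\langle he\rangle=\langle hg\rangle=0,\qquad \langle h^2\rangle=\alpha,\qquad \langle x^2\rangle=m+\alpha-\sigma,$$
and
$$\langle z^3\rangle=\sum_{k\ne i}EK_{ki}^3=\kappa+O(\mu_3).$$

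Now (6) and (12) give
$$\begin{aligned}
\langle q(q-x)\rangle&=\langle(q-x)^2\rangle+\langle qx\rangle-\langle x^2\rangle\approx\langle(e-g-h)^2\rangle-(\alpha-\sigma)\approx3\alpha-\kappa,\\
\langle q^3\rangle&\approx\langle z^3\rangle+3\langle(g+h)(e-g)\rangle\approx\kappa-6\alpha,\\
\langle q^4\rangle&\approx\langle(g+h)^2\rangle\approx3\alpha,\\
\langle q^5\rangle&\approx0 .
\end{aligned}$$
Hence
$$\langle P\rangle\approx3\alpha-\kappa+\tfrac23(\kappa-6\alpha)+\tfrac32\alpha=\tfrac12\alpha-\tfrac13\kappa=b .$$
Since $|D|^2=O_p(1)$, (11) and (13) prove the expansion in Theorem 3. Taking $\Delta_i=0$ gives the expansion in Theorem 1.

### Step 5. The normal limit

Write $|s|^2=\sum_kh_k+2W$ with $W=\sum_{i<j}K_{ij}$. The first sum is $m+O_p(\sqrt{\mu_2})=m+o_p(\sqrt m)$. Also $EW^2=(m-\sigma)/2\sim m/2$.

De Jong's theorem [3, Theorem 2.1] applies to sums of pair kernels that are centred in each of their independent arguments. It gives $W/\sqrt{EW^2}\Rightarrow N(0,1)$ provided
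$$\max_i\sum_{j\ne i}EK_{ij}^2=o(EW^2),\qquad EW^4/(EW^2)^2\to3 .$$

The maximum is at most $4$. In the expansion of $EW^4$, graphs with a vertex of degree one contribute zero. Pairs of disjoint double edges contribute $3(EW^2)^2+O(m)$. Each remaining graph is connected and loopless, with four edges and minimum degree at least two. It has no bridge, because each side of a bridge would contain a cycle. These graphs contribute $O(m)$ by Lemma 1(a).

Thus $(|s|^2-m)/\sqrt{2m}\Rightarrow N(0,1)$, which completes the proof of Theorem 1.

Finally, suppose $D=J_n\xi_n+o_p(1)$. Since $E|J_n^\top s|^2=|J_n|^2=O(1)$, we have $s^\top D=o_p(\sqrt m)$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 2

**Sufficiency.** For an array in $\mathcal C_r$ and finite $r'\in(2,r]$,
$$\sum_iE|Y_i|^{r'}=O(m^{r'/2}n^{1-r'/2}).$$
This tends to zero if $m=o(n^{1-2/r'})$. Taking $r'=\min(r,6)$ gives (2), and taking $r'=\min(r,10)$ gives (1).

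**Necessity of the exponent $1-2/r$, for $r<\infty$.** Let the first coordinate of $X$ be a standardized Bernoulli variable with success probability $p=m^{-r/(r-2)}$. Let the other coordinates be independent random signs. Then
$$E|X|^r=O(p^{1-r/2}+m^{r/2})=O(m^{r/2}).$$
If $m\ne o(n^{1-2/r})$, then $np$ is bounded along a subsequence. Along it, all $n$ first coordinates are negative with probability bounded away from zero. In that event $\ell=\infty$, so (W) and (B) both fail.

**Necessity of the exponents $2/3$ and $4/5$.** Let $k=m+1$. Let $X$ be uniform on the vertices $x_1,\dots,x_k$ of the regular simplex with $\langle x_a,x_{a'}\rangle=k1\{a=a'\}-1$. Then $X$ is centred, has covariance $I$, and satisfies $|X|^2=m$. So this array lies in every $\mathcal C_r$.

Put $\gamma=n/k$, and let $N_a$ count the observations equal to $x_a$. The constraint says that all vertices receive equal total weight. So $\ell=\infty$ if some $N_a=0$. Otherwise $\ell$ equals
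$$G=2\sum_aN_a\log(N_a/\gamma),$$
which we define for all samples by $0\log0=0$.

If $\gamma$ is bounded along a subsequence, then $P(N_1=0)$ does not tend to zero, and both limits fail. So assume $\gamma\to\infty$. Here $n\alpha=m^2$ and $n\kappa=m(m-1)$, so $b=(k^2-1)/(6n)$.

*Mean of $G$.* For $y\ge-1$,
$$(1+y)\log(1+y)=y+\sum_{j=2}^6\frac{(-y)^j}{j(j-1)}+O(|y|^7).$$
Take $y=N_a/\gamma-1$, so that $E|y|^7=O(\gamma^{-7/2})$. Up to factors $1+O(1/k)$, the central moments of $N_a$ of orders $2,\dots,6$ are
$$\gamma,\qquad\gamma,\qquad3\gamma^2+\gamma,\qquad10\gamma^2+\gamma,\qquad15\gamma^3+25\gamma^2+\gamma .$$
Substitution gives
$$EG=k+\frac{k}{6\gamma}+\frac{k}{6\gamma^2}+O(k\gamma^{-5/2}+1)=m+b+(1+o(1))\frac{m^3}{6n^2}+O(1).\tag{14}$$

*Variance of $G$.* Let $N\sim\operatorname{Bin}(n-1,1/k)$ count the other observations at the vertex of a given observation. Adding that observation changes $G/2$ by
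$$1+\log\frac{N+1}{\gamma}+\vartheta,\qquad|\vartheta|\le\frac1{N+1}.$$
We have $E(N+1)\le\gamma+1$, $E(N+1)^{-1}\le1/\gamma$, and $\log^2y\le y-2+1/y$. So the logarithm and $\vartheta$ each have second moment at most $1/\gamma$.

The Efron–Stein inequality [5] states that $\operatorname{Var}Z\le\sum_iE(Z-Z_i)^2$ whenever $Z_i$ does not depend on observation $i$. It gives $\operatorname{Var}G\le16k$.

*Conclusion.* Suppose (W) or (B) holds. Then $\ell=G$ with probability tending to one, so the correspondingly normalized $G$ converges to $N(0,1)$. Its variance is bounded, so its mean tends to zero.

By (14), in case (W) this forces $m^2/n=o(\sqrt m)$, that is, $m=o(n^{2/3})$. In case (B) it forces $m^3/n^2=o(\sqrt m)$, that is, $m=o(n^{4/5})$. ∎

## 7. Goodness-of-fit tests

We apply Theorem 1 to four tests from [10], under their null hypotheses. Let $\varphi_j(x)=\sqrt2\cos(j\pi x)$. In each case $m$ is the total number of constraints.

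**A specified continuous distribution $F_0$.** Here $X=(\varphi_j(F_0(Z)))_{j\le m}$, where $Z$ is the observation. We have $E|X|^4=m^2+m/2$. The integral $\int_0^1\varphi_i\varphi_j\varphi_l$ equals $2^{-1/2}$ if one index is the sum of the other two, and vanishes otherwise. So $n\kappa=3m(m-1)/4$. For $m=o(n^{4/5})$ we obtain
$$\frac{\ell-m-(m^2+2m)/(4n)}{\sqrt{2m}}\Rightarrow N(0,1).$$
In this range the uncorrected test is valid exactly when $m=o(n^{2/3})$. If $m^{3/2}/n\to c$, then $(\ell-m)/\sqrt{2m}\Rightarrow N(c/(4\sqrt2),1)$. The condition in [10] was $m=o(n^{1/3})$.

**Independence with known marginals.** The $m=k^2$ constraints are the tensor product of two independent cosine vectors. So
$$nb=\tfrac12(k^2+k/2)^2-\tfrac3{16}k^2(k-1)^2 .$$
Again (W) holds for $m=o(n^{2/3})$ and (B) holds for $m=o(n^{4/5})$, in place of $m=o(n^{1/3})$.

**Symmetry, with constraints estimated from ranks.** Let $\boldsymbol\varphi=(1,\varphi_1,\dots,\varphi_{m-1})^\top$. After sorting the observations by absolute value, the constraint vectors are $\epsilon_j\boldsymbol\varphi(j/n)$, with independent random signs $\epsilon_j$.

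Put $M=n^{-1}\sum_j\boldsymbol\varphi(j/n)\boldsymbol\varphi(j/n)^\top$. The trapezoidal rule is exact for $\cos(l\pi x)$ with $0\le l<2n$. Hence, for $m\le n$,
$$M=I+\frac{\boldsymbol\varphi(1)\boldsymbol\varphi(1)^\top-\boldsymbol\varphi(0)\boldsymbol\varphi(0)^\top}{2n},\qquad\|M-I\|\le\frac mn .$$
Apply Theorem 1 to $Y_j=\epsilon_j(nM)^{-1/2}\boldsymbol\varphi(j/n)$. Here $|Y_j|^2=O(m/n)$ and $\kappa=0$, and $b=\frac12\sum_j|Y_j|^4$ is a known number. So (W) holds for $m=o(n^{2/3})$ and (B) holds for $m=o(n^{4/5})$, in place of $m=o(n^{1/3})$.

**Heteroscedastic regression.** The constraint vectors are $\varepsilon_j\boldsymbol\varphi(R_j/n)$, where $R_j$ is the rank of the covariate $Z_j$. As in [10], the errors have conditional mean zero, conditional variance bounded and bounded away from zero, and a finite fourth moment.

Condition on the covariates. The vectors are then independent and centred, and their total covariance dominates a positive multiple of $nM$. After standardization,
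$$\sum_jE\big[|Y_j|^4\mid Z_1,\dots,Z_n\big]\le C\frac{m^2}{n^2}\sum_jE[\varepsilon_j^4\mid Z_j].$$
This tends to zero almost surely if $m=o(n^{1/2})$. So (2) holds conditionally, and (W) follows. The condition in [10] was $m=o(n^{1/4})$.

**Scope.** I do not claim that condition (3) is optimal. I also do not claim the new rates for the two remaining tests in [10], which concern a parametric family and independence with unknown marginals. Theorem 7.4 of [10] imposes conditions of a different form on the estimation error, and is not contained in Theorem 3.
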